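\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cl}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand*{\proof}{\noindent {\bf Proof}.\,\,}
\newcommand{\sat}{{\rm sat}}

\title{\bf The asymptotic size of the sparsest hamiltonian saturated $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is hamiltonian saturated if it has no tight hamiltonian cycle, but acquires one whenever an edge is added. The least size of such a hypergraph on $n$ vertices is known to be of order $n^{k-1}$. We prove that, for every $k\ge4$, it equals $(c_k+o(1))\binom n{k-1}$ for a constant $c_k$, and we determine $c_k$ up to an absolute factor: $2/k^2\le c_k\le100/k^2$.
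\end{abstract}

\section{Introduction}

We refer to $k$-uniform hypergraphs as \emph{$k$-graphs} and identify them with their edge sets. For $1\le\ell<k$, an \emph{$(\ell,k)$-cycle} is a $k$-graph with cyclically ordered vertices whose edges are segments of $k$ vertices, each overlapping the next in exactly $\ell$ vertices. For $\ell=k-1$ the cycle is called \emph{tight}. A $k$-graph is \emph{$\ell$-hamiltonian saturated} if it has no spanning $(\ell,k)$-cycle and is maximal with this property. For $n$ divisible by $k-\ell$, let $\sat(n,k,\ell)$ be the least size of such a $k$-graph on $n$ vertices.

In the graph case the answer is exact: $\sat(n,2,1)=\lceil3n/2\rceil$ for large $n$, see Clark and Entringer \cite{CE}. The hypergraph problem goes back to Katona and Kierstead \cite{Kat,KK}, who considered tight cycles. Dudek and \.Zak \cite{DZ} showed that $\sat(n,k,k-1)=O(n^{k-1/2})$, and \.Zak \cite{Zak} found the correct order, $n^{k-1}$. Ruci\'nski and \.Zak \cite{RZ} conjectured that
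\begin{equation}\label{order}
\sat(n,k,\ell)=\Theta(n^\ell)
\end{equation}
for all $\ell$. They proved this for $\ell=1$ and $\ell\ge0.8k$ in \cite{RZ}, for $\ell=k/2$ in \cite{RZ3}, for $(k-1)/3\le\ell<k/2$ in \cite{RZ4}, and recently for all $\ell>k/2$ in \cite{RZ5}.

An estimate such as \eqref{order} says neither whether $\sat(n,k,\ell)/n^\ell$ converges, nor how this ratio depends on $k$. Convergence cannot be taken for granted in saturation problems: Behague \cite{Beh} found finite families of $k$-graphs whose saturation number, divided by $n^{k-1}$, has no limit. Our main result answers both questions for tight cycles, the setting of the original problem.

\begin{thm}\label{main}
For every $k\ge4$ there is a constant $c_k$ such that, as $n\to\infty$,
$$\sat(n,k,k-1)=(c_k+o(1))\binom n{k-1}.$$
Moreover,
$$\frac2{k^2}\le c_k\le\frac{100}{k^2}.$$
\end{thm}
The lower bound on $c_k$ comes from the standard double counting (cf.\ \cite{DZ,RZ}). Thus that argument is tight up to a factor independent of $k$. The proof also identifies $c_k$ as the optimum of an extremal problem in which no spanning structure appears (see Section \ref{templates}).

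The constructions of Ruci\'nski and \.Zak are built on a maximally non-hamiltonian graph of bounded degree. From them we keep only the last step, in which a sparse non-hamiltonian $k$-graph is extended to a maximal one. We start instead from an arbitrary saturated $k$-graph on $m$ vertices and produce one of nearly the same normalized size on any much larger number of vertices. To this end we place copies of the small $k$-graph along the words of a Reed--Solomon code \cite{RS}, and add boundedly many nearly spanning paths, one of which every hamiltonian cycle would have to follow from end to end.

The idea of proving convergence by amplifying a small optimal example with a design is not new. Shapira and Tyomkyn \cite{ST} used it for weak saturation; see also Sidorenko \cite{Sid} for the related lottery numbers. Our bound $100/k^2$ adapts Pikhurko's recursive construction of Tur\'an systems \cite{Pik}, which was in turn inspired by covering codes \cite{LRSY}. The only result we use without proof is the hypergraph removal lemma.

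\section{Construction}

From now on $k\ge4$ is fixed, $r=k-1$, all cycles are tight, and ``saturated'' means $(k-1)$-hamiltonian saturated. We first introduce the small objects to be amplified, then set the parameters and describe the construction. At the end of the section we deduce Theorem \ref{main} from Lemmas \ref{first} and \ref{second}, which are proved in Sections \ref{sec3} and \ref{sec4}.

\subsection{Templates}\label{templates}

A \emph{path} is a sequence $(x_1,\dots,x_s)$ of $s\ge r$ distinct vertices. Its edges are the sets of $k$ consecutive vertices. Its \emph{first end} is the ordered $r$-tuple $(x_r,\dots,x_1)$ and its \emph{last end} is $(x_{s-r+1},\dots,x_s)$, so both ends are read outwards. We write $S+x$ and $S-x$ for adding and deleting one element.

\begin{df}[template]\label{deftemp}\rm
Let $T$ be a $k$-graph and $P$ an $r$-graph on the same vertex set. The members of $P$ are called \emph{ports}. A \emph{route} for a $k$-set $e\notin T$ is a path in $T+e$ whose ends are orderings of ports, and such that no path in $T$ has the same vertex set and the same ends. The pair $(T,P)$ is a \emph{template} if every $k$-set $e\notin T$ has a route.

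A template is \emph{closed} if every $k$-set $e$, in $T$ or not, has an ordering $v_1,\dots,v_k$ with the following property. There are two paths in $T$, beginning with $v_2,\dots,v_k$ and with $v_{k-1},\dots,v_1$, respectively, whose last ends are orderings of ports, and which have a common vertex outside $e$.
\end{df}
Note that a route for $e$ necessarily uses $e$. Call a real number $c$ \emph{feasible} if there is a sequence of templates $(T,P)$, with the number of vertices $m$ tending to infinity, such that
\begin{equation}\label{feas}
|T|\le(c+o(1))\binom mr\qquad\mbox{and}\qquad|P|=o(m^r).
\end{equation}
We will see that $c_k$ is the least feasible number. The following three properties of templates are proved in the Appendix.

\begin{pro}\label{fromsat}
If $H$ is a saturated $k$-graph on $m$ vertices and $m$ is large enough, then $(H,P)$ is a template for some $P$ with $|P|\le2m^{r-1/3}$.
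\end{pro}

\begin{pro}\label{closing}
If $c$ is feasible, then \eqref{feas} holds for a sequence of closed templates with $m\to\infty$.
\end{pro}

\begin{pro}\label{hundred}
The number $100/k^2$ is feasible.
\end{pro}

\subsection{Parameters setting}

Fix a closed template $(T,P)$ on $[m]=\{1,\dots,m\}$, $m\ge k$, and let $n$ be large. Until the end of Section \ref{sec4}, the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on this template.

The vertex set will be $V=U\cup W$, where $U=[m]\times\mathbb Z_t$, and $W$ is a set of bounded size disjoint from $U$. The sets $U_i=\{i\}\times\mathbb Z_t$, $i\in[m]$, together with $U_0=W$, are the \emph{classes}. An ordered $r$-tuple $(u_1,\dots,u_r)$ of distinct vertices has \emph{type} $a=(a_1,\dots,a_r)$ if $u_j\in U_{a_j}$ for all $j$. A type $a\in\{0,\dots,m\}^r$ is \emph{open} if
\begin{itemize}
\item exactly one of its entries is zero, or
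\item no entry is zero, and the entries either include a repetition or form a port.
\end{itemize}
For each open type $a$ we put into $W$ three vertices, called the \emph{gates of type $a$}. Different types get different gates. The rest of $W$ is split into two sets $W_1$ and $W_2$.

Next, we refine the classes into \emph{cells}. Each gate is a cell on its own, $W_1$ and $W_2$ are cells, and each $U_i$, $i\in[m]$, is divided into $20k$ cells whose sizes differ by at most one. The \emph{profile} of a set $Q\subseteq V$ is the function which assigns to each cell $Y$ the number $|Q\cap Y|$.

A \emph{signature} is a triple $(a,b,\mu)$, where $a,b$ are open types and $\mu$ assigns non-negative integers to the cells, of one of the following two kinds:
\begin{enumerate}
\item[(I)] $k\le\sum_Y\mu(Y)\le2m$, $\ \sum_{Y\subseteq W}\mu(Y)=0$, and $a,b$ have no zero entries;
\item[(II)] $\sum_Y\mu(Y)=k$ and $\sum_{Y\subseteq W}\mu(Y)=1$.
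\end{enumerate}
A path has signature $(a,b,\mu)$ if its first end has type $a$, its last end has type $b$, and its vertex set has profile $\mu$.

The number $K$ of signatures does not depend on $t$, $|W_1|$ or $|W_2|$. We may therefore set $|W_1|=2kK$ and choose $|W_2|$, with $2kK\le|W_2|<2kK+m\cdot m!$, so that
\begin{equation}\label{t}
t:=\frac{n-|W|}m\quad\mbox{is an integer and}\quad t\equiv1\pmod{m!}.
\end{equation}
Then $|V|=n$ and $|W|=O(1)$.

\subsection{Main construction}

The construction has four parts, $H_1,\dots,H_4$. For each of the $t^r$ polynomials $p\in\mathbb Z_t[x]$ of degree less than $r$, call the set $\{(i,p(i)):i\in[m]\}$ a \emph{sheet}. The projection to the first coordinate identifies each sheet with $[m]$. Let
$$H_1=\left\{e\in\binom Uk:\ e\mbox{ lies in a sheet and projects to an edge of }T\right\}.$$

\begin{fact}\label{sheet}
Every $r$-subset of $U$ meeting $r$ classes lies in exactly one sheet. Hence two distinct sheets share at most $r-1$ vertices, and every path in $H_1$ with at least one edge lies in a single sheet.
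\end{fact}
\proof By \eqref{t}, the differences of distinct elements of $[m]$ are invertible in $\mathbb Z_t$, and hence so are the Vandermonde determinants. For the last statement, note that consecutive edges of a path share $r$ vertices. \qed

Further, let
$$H_2=\{S+g:\ g\mbox{ is a gate, }g\notin S,\mbox{ and some ordering of }S\mbox{ has the type of }g\}.$$
A signature of kind (I) is \emph{free} if no path in $H_1$ has this signature. A signature $(a,b,\mu)$ of kind (II) is \emph{free} if no edge of $H_2$ has profile $\mu$.

\medskip

For every free signature $\sigma=(a,b,\mu)$ we now build a \emph{spine}, also denoted by $\sigma$. Its purpose is to complete any path with signature $\sigma$ to a hamiltonian cycle.

Choose a gate $w_1$ of type $b$ and a different gate $w_1'$ of type $a$, with $\mu$ vanishing on both. This is possible, as each type has three gates. Choose also distinct vertices $w_2,\dots,w_r,w_2',\dots,w_r'$ from a cell $W_i$ with $\mu(W_i)=0$. The sequences $(w_1,\dots,w_r)$ and $(w_1',\dots,w_r')$ are the \emph{terminals} of $\sigma$. Since $|W_i|\ge2kK$, we may and do assume that every vertex of $W_1\cup W_2$ is used in at most one terminal of at most one spine. Gates may be shared by many spines.

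For each cell $Y=\{y_1,\dots,y_s\}$, with $d=\mu(Y)$, form the $s-d$ sets
$$\{y_j,y_{j+1},\dots,y_{j+d}\},\qquad j=1,\dots,s-d.$$
These are the \emph{slots} of $\sigma$. If $d=0$, they are just the singletons of $Y$.

\begin{fact}\label{slots}
A set $Q\subseteq V$ has profile $\mu$ if and only if $V\setminus Q$ is a system of distinct representatives of the slots of $\sigma$.
\end{fact}
\proof If $|Q\cap Y|=d$, then the $j$-th vertex of $Y\setminus Q$ belongs to the $j$-th slot of $Y$. Conversely, distinct representatives use exactly $s-d$ vertices of $Y$. \qed

A slot is \emph{plain} if it is a singleton in $U$; its vertex is then called plain too. The slots which are neither plain nor singletons from the terminals of $\sigma$ are \emph{special}. There are at most $2m\lceil t/(20k)\rceil+|W|\le n/(10k)+O(1)$ special slots. Arrange all slots in a sequence $X_1,\dots,X_N$, where $N=n-\sum_Y\mu(Y)$, as follows:
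\begin{itemize}
\item the sequence starts with $\{w_1\},\dots,\{w_r\}$ and finishes with $\{w_r'\},\dots,\{w_1'\}$;
\item the special slots are put at positions $4k,8k,12k,\dots$, all of which are below $n/2$;
\item the plain slots fill the remaining positions, in an order to be chosen in Fact \ref{random}.
\end{itemize}
A \emph{window} is a set of $k$ consecutive positions. The \emph{edges of $\sigma$} are the sets obtained by choosing one vertex from each slot of a window. A window holds at most one special slot, and none if it meets a terminal. So these sets have size $k$, and each window gives at most $2m+1$ of them.

An $r$-set is \emph{guarded} by $\sigma$ if it lies in an edge of $\sigma$ and has at most one vertex in $W$. Each spine guards $O(n)$ sets, of which only $O(1)$ meet $W$.

\begin{fact}\label{random}
The plain slots can be ordered so that no $r$-set is guarded by two spines.
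\end{fact}
\proof Order them uniformly at random, independently for each spine. Fix an $r$-set $S$ and a spine $\sigma$. For $S$ to be guarded by $\sigma$, either all its vertices must be plain and fall into one window, or exactly $r-1$ of them must be plain and fall within distance $r$ of one of the $O(1)$ slots containing the remaining vertex. In both cases the probability is $O(n^{1-r})$. As there are $O(1)$ spines, each guarding $O(n)$ sets, the expected number of sets guarded twice is $O(n^{2-r})=o(1)$. \qed

Fix such orderings. Let $H_3$ consist of all sets
\begin{equation}\label{funnel}
\{u_j,\dots,u_r,w_1,\dots,w_j\},\qquad 2\le j\le r,
\end{equation}
where $(w_1,\dots,w_r)$ is either terminal of any spine, and $(u_1,\dots,u_r)$ is disjoint from this terminal and has the type of the gate $w_1$. The corresponding sets with $j=1$ belong to $H_2$. Let $H_4$ be the set of the edges of all spines. Finally, put
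$$H_0=H_4\cup\{e\in H_1\cup H_2\cup H_3:\ e\mbox{ contains no guarded set}\}.$$

\subsection{Proof of Theorem \ref{main}}

The two lemmas below hold for all sufficiently large $n$.

\begin{lem}\label{first}
The $k$-graph $H_0$ has no hamiltonian cycle.
\end{lem}

\begin{lem}\label{second}
For all but $O(n^{r-1})$ sets $e\in\binom Vk\setminus H_0$, the $k$-graph $H_0+e$ has a hamiltonian cycle.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{first}, $H_0$ extends to a saturated $k$-graph $H$ on $V$. By Lemma \ref{second}, $|H\setminus H_0|=O(n^{r-1})$. We have $|H_1|=|T|t^r$ and $|H_4|=O(n)$. Also $|H_3|=O(n^{r-1})$, because each edge of $H_3$ has at least two vertices in $W$.

At most $|P|t^r+m^{r-1}t^r+O(n^{r-1})$ sets of size $r$ have an ordering of open type. The three terms count the sets which project to a port, the subsets of $U$ with two vertices in one class, and the sets meeting $W$. Each such set gives at most $3\cdot r!$ edges of $H_2$. Since $t\le n/m$, we conclude that for every closed template
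\begin{equation}\label{amplify}
\limsup_{n\to\infty}\frac{\sat(n,k,r)}{n^r}\le\frac{|T|+3\cdot r!\,(|P|+m^{r-1})}{m^r}.
\end{equation}

Let $\underline c$ and $\overline c$ be the lower and the upper limit of $\sat(n,k,r)/\binom nr$. By Proposition \ref{closing} and \eqref{amplify}, we have $\overline c\le c$ for every feasible $c$. In particular, $\overline c\le100/k^2$ by Proposition \ref{hundred}. On the other hand, Proposition \ref{fromsat}, applied to the sparsest saturated $k$-graphs along a suitable subsequence, shows that $\underline c$ is feasible. Hence $\underline c=\overline c=:c_k$, and $c_k$ is the least feasible number.

For the lower bound, let $H$ be any saturated $k$-graph on $n$ vertices, $n$ large, and let $\partial H$ be the family of all $r$-subsets of its edges. Every $k$-set $e$ contains at least two members of $\partial H$. This is clear if $e\in H$. Otherwise, intersect $e$ with its two neighbors on a hamiltonian cycle of $H+e$. Therefore
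$$k|H|\ge|\partial H|\ge\frac2{n-r}\binom nk=\frac2k\binom nr,$$
and so $c_k\ge2/k^2$. \qed

\section{Proof of Lemma \ref{first}}\label{sec3}

\subsection{Edges of spines}

We begin with three properties which restrict how a path can enter or leave a spine.

\begin{fact}\label{spine}
Let $f$ be an edge of a spine $\sigma$.
\begin{enumerate}
\item[(a)] If $f'\in H_0$ shares with $f$ an $r$-set having at most one vertex in $W$, then $f'$ is an edge of $\sigma$.
\item[(b)] If $f'$ is an edge of $\sigma$ and $|f\cap f'|\ge r$, then every vertex of $f\cap f'$ is taken from the same position in $f$ and in $f'$. In particular, an edge determines its window.
\item[(c)] If $|f\cap W|\ge2$, then $f\cap W$ lies in one terminal of $\sigma$. If, in addition, $f$ contains a gate, then $f$ contains this whole terminal, and so $|f\cap W|=r\ge3$.
\end{enumerate}
\end{fact}
\proof In (a), the shared set is guarded by $\sigma$. So $f'\in H_4$ by the definition of $H_0$, and Fact \ref{random} applies.

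For (b), note that a vertex of a one-element slot lies in no other slot. At least $r-1$ vertices of $f\cap f'$ are of this sort, so the two windows intersect. Their union then holds at most one special slot, and any remaining common vertex must come from it.

In (c), the window of $f$ must meet a terminal, so it holds no special slot. The only gate of a terminal is at position $1$ or $N$. \qed

\subsection{The structure of a hamiltonian cycle}

Suppose that $C$ is a hamiltonian cycle in $H_0$.

\begin{cl}\label{follow}
There is a spine $\sigma$, with slots $X_1,\dots,X_N$, such that $C$ has consecutive vertices $x_1,\dots,x_N$ with $x_j\in X_j$ for all $j$.
\end{cl}
\proof Since $|W|=O(1)$, the cycle $C$ contains a path with $\Omega(n)$ vertices, all in $U$. Its edges lie in $H_1\cup H_4$. By Fact \ref{sheet} they cannot all lie in $H_1$, so by Fact \ref{spine}(a) they all belong to one spine $\sigma$. By Fact \ref{spine}(b), the windows of consecutive edges are equal or shifted by one. Each window gives $O(1)$ edges, so the starting positions of these windows fill an interval of length $\Omega(n)$.

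Hence $C$ has an edge $f$ of $\sigma$ with window $[i,i+r]$ such that $X_{i-1},\dots,X_{i+2r}$ are all plain. Each window in this range gives only one edge. By Fact \ref{spine}(a,b), for one of the two orientations of $C$, the $r$ edges following $f$ have windows starting at $i+1,\dots,i+r$. Thus the vertices of $f$ appear on $C$ in the order $x_i,\dots,x_{i+r}$, with $x_j\in X_j$.

We extend this sequence to the right; the extension to the left is symmetric. Suppose that we have reached $x_j$, $j<N$. Let $S=\{x_{j-r+1},\dots,x_j\}$ and let $y$ be the next vertex of $C$. We have to show that $y\in X_{j+1}$.

First assume that $S+y$ is an edge of $\sigma$. By Fact \ref{spine}(b), either $y\in X_{j+1}$, as desired, or $y\in X_{j-r}$. In the latter case $X_{j-r}$ has at least two elements, as $y\ne x_{j-r}$, so all vertices of $S$ are plain. The next edge of $C$ contains $S+y-x_{j-r+1}$. By Fact \ref{spine}(a,b), it is an edge of $\sigma$ whose window contains both $j-r$ and $j$. It therefore contains $x_{j-r+1}$ and equals $S+y$, which is impossible.

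Now assume that $S+y$ is not an edge of $\sigma$. Then $|S\cap W|\ge2$ by Fact \ref{spine}(a), so $S$ contains the vertices $w_r',w_{r-1}'$ of the second terminal. Neither is a gate, because $r\ge3$. An edge of $H_1\cup H_2$ has at most one vertex in $W_1\cup W_2$. An edge \eqref{funnel} has at most one vertex of $W$ outside its own terminal. By Fact \ref{spine}(c), no edge of another spine contains both $w_r'$ and $w_{r-1}'$. So $S+y$ is an edge \eqref{funnel} of the terminal $(w_1',\dots,w_r')$, and since it contains $w_r'$, it contains the whole terminal. As $w_1'\notin S$, this gives $j=N-1$ and $y=w_1'\in X_N$. \qed

\subsection{The remaining vertices}

Let $\sigma=(a,b,\mu)$ be given by Claim \ref{follow}, and write $C$ as a path $Q$ followed by $x_1,\dots,x_N$. By Fact \ref{slots}, $Q$ has profile $\mu$. In particular, $Q$ has at least $k$ vertices, at most one of them in $W$. Let $(u_1,\dots,u_r)$ be the last end of $Q$. It is followed on $C$ by the terminal $(w_1,\dots,w_r)$, so $C$ contains the edges
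$$f_j=\{u_j,\dots,u_r,w_1,\dots,w_j\},\qquad j=1,\dots,r.$$

\begin{cl}\label{nospine}
None of $f_1,\dots,f_r$, and no edge of $Q$, belongs to $H_4$.
\end{cl}
\proof Let $j\ge2$. Then $w_1,w_2\in f_j$, and $w_2$ lies in only one terminal. By Fact \ref{spine}(c), if $f_j\in H_4$, then $f_j=\{x_1,\dots,x_k\}$. But this set is disjoint from $Q$.

Now consider the first edge $f$ of the path $(Q,w_1,\dots,w_r)$ with more than one vertex in $W$. It is $f_1$ or $f_2$, and it has exactly two vertices in $W$, one of them the gate $w_1$. So $f\notin H_4$ by Fact \ref{spine}(c). Each earlier edge shares with its successor an $r$-set with at most one vertex in $W$. By Fact \ref{spine}(a), none of them is in $H_4$ either. \qed

\noindent{\bf Proof of Lemma \ref{first}.}
We show that $\sigma$ is not free, which is a contradiction. If $\sigma$ is of kind (II), then $Q$ is a single edge with exactly one vertex in $W$. By Claim \ref{nospine} this edge belongs to $H_2$, and it has profile $\mu$.

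If $\sigma$ is of kind (I), then $Q$ avoids $W$, so by Claim \ref{nospine} it is a path in $H_1$. Also, each $f_j$ belongs to $H_2\cup H_3$. The only gate in $f_j$ is $w_1$, whose type $b$ has no zero entry, and $|f_j\cap W|=j$. By the definitions of $H_2$ and $H_3$, the class indices of $u_j,\dots,u_r$ therefore form the multiset $\{b_j,\dots,b_r\}$. As this holds for every $j$, the last end of $Q$ has type $b$. By symmetry, the first end has type $a$. Thus $Q$ is a path in $H_1$ with signature $\sigma$. \qed

\section{Proof of Lemma \ref{second}}\label{sec4}

After discarding a few sets $e$, we will find a short path through $e$ with a free signature, and close it up with the corresponding spine.

\subsection{The exceptional sets}

Call an $r$-set \emph{spoiled} if it is guarded, or if it contains $S\setminus W$ for some guarded set $S$ meeting $W$. There are $O(1)$ such sets $S$, each with $|S\setminus W|=r-1$, so there are $O(n)$ spoiled $r$-sets. Call a sheet \emph{spoiled} if it contains a spoiled $r$-set. By Fact \ref{sheet} there are $O(n)$ spoiled sheets. All edges of $H_1$ in an unspoiled sheet belong to $H_0$.

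A $k$-set is \emph{exceptional} if it has at least two vertices in $W$, or contains a spoiled $r$-set, or has at least $r$ vertices in a spoiled sheet. The number of exceptional sets is $O(n^{k-2})+O(n^2)=O(n^{r-1})$.

Fix a set $e\notin H_0$ which is not exceptional. It contains no guarded set, so $e\notin H_1\cup H_2$.

\subsection{Construction of the path $Q$}

\begin{cl}\label{Q}
There is a path $Q$ in $H_0+e$ which has a free signature and whose ends, as sets, are not spoiled.
\end{cl}
\proof There are four cases. In each of them, the ends of $Q$ lie in $e$ or in sheets containing $r$ vertices of $e$, and the edges of $Q$ other than $e$ are edges of $H_1$ in such sheets. Since $e$ is not exceptional, it will be enough to check that $Q$ has a free signature.

\medskip\noindent\emph{Case 1: $|e\cap W|=1$.} Let $Q$ be an ordering of $e$ in which the vertex of $W$ comes second. Both ends contain this vertex, so their types are open and $Q$ has a signature of kind (II). Whether a $k$-set belongs to $H_2$ depends only on its profile. As $e\notin H_2$, the signature is free.

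\medskip\noindent\emph{Case 2: $e\subseteq U$ has two vertices in one class.} Let $Q$ be an ordering of $e$ in which these vertices come second and third. Since $k\ge4$, both ends contain them, so $Q$ has a signature of kind (I). It is free because, by Fact \ref{sheet}, no path in $H_1$ with at least one edge meets a class twice.

\medskip\noindent\emph{Case 3: $e$ lies in a sheet.} Since $e\notin H_1$, its projection is not in $T$, and so it has a route. Let $Q$ be the copy of this route in the sheet containing $e$. The ends of $Q$ project to ports, so $Q$ has a signature of kind (I). A path in $H_1$ with the same signature would project to a path in $T$ with the same vertex set and the same ends as the route. By Definition \ref{deftemp} there is no such path.

\medskip\noindent\emph{Case 4: $e\subseteq U$ meets $k$ classes, but lies in no sheet.} Apply the closedness of $(T,P)$ to the projection of $e$, and let $v_1,\dots,v_k$ be the resulting ordering of $e$. Let $Z$ and $Z'$ be the sheets containing $e-v_1$ and $e-v_k$, respectively. They are distinct, so by Fact \ref{sheet}
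\begin{equation}\label{meet}
Z\cap Z'=\{v_2,\dots,v_{k-1}\}.
\end{equation}
Copy the two paths from Definition \ref{deftemp} to $Z$ and $Z'$, obtaining paths $(v_2,\dots,v_k,y_1,\dots,y_p)$ and $(v_{k-1},\dots,v_1,y_1',\dots,y_q')$ in $H_1$. By \eqref{meet},
$$Q=(y_q',\dots,y_1',v_1,\dots,v_k,y_1,\dots,y_p)$$
has no repeated vertex, so it is a path in $H_1+e$. It has at most $2m$ vertices and its ends project to ports, so it has a signature of kind (I). The two paths in $T$ have a common vertex outside the projection of $e$. Hence $Q$ meets some class twice and, as in Case 2, its signature is free. \qed

\subsection{Construction of the hamiltonian cycle}

Let $\sigma$ be the signature of $Q$. By Fact \ref{slots}, we can list $V\setminus V(Q)$ as $x_1,\dots,x_N$, with $x_j$ in the $j$-th slot of the spine $\sigma$. We claim that the cyclic sequence $(Q,x_1,\dots,x_N)$ is a hamiltonian cycle in $H_0+e$.

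Its edges within $Q$ belong to $H_0+e$, and those within $x_1,\dots,x_N$ belong to $H_4$. Every other edge has the form $\{u_j,\dots,u_r,w_1,\dots,w_j\}$, $1\le j\le r$, where $(u_1,\dots,u_r)$ is an end of $Q$ and $(w_1,\dots,w_r)$ is a terminal whose gate has the same type. Such an edge belongs to $H_2\cup H_3$. A guarded subset of it would consist either of $u_1,\dots,u_r$, or of $r-1$ of these vertices and one vertex of the terminal. In both cases $\{u_1,\dots,u_r\}$ would be spoiled, contrary to Claim \ref{Q}. So these edges belong to $H_0$ as well, and Lemma \ref{second} is proved. \qed

\section{Concluding remarks}

We have not found the exact value of any $c_k$, and we have made no effort to optimize the constant $100$. The exact value is tied to a hypergraph Tur\'an problem. Indeed, the proof of the lower bound shows that the complement of $\partial H$ has no $k-1$ edges on $k$ vertices. So $c_k\ge(1-\pi)/k$, where $\pi$ is the Tur\'an density of the $(k-1)$-graph with $k$ vertices and $k-1$ edges.

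The argument does not cover $k=3$, where, among other things, the $O(n^2)$ exceptional sets are no longer negligible. Nor does it cover $\ell<k-1$. There a new edge may share more than $\ell$ vertices with a sheet without lying in it, and \eqref{meet} has no analogue. It would be interesting to decide whether $\sat(n,k,\ell)/n^\ell$ converges for all $\ell$.

\section*{Appendix: Properties of templates}

\noindent{\bf Proof of Proposition \ref{fromsat}.}
For each $k$-set $e\notin H$ fix a hamiltonian cycle $C_e$ of $H+e$. It uses $e$, and it contains $\lfloor(m-k)/2\rfloor$ disjoint pairs of consecutive vertices outside $e$. Form a set $Z$ by including each vertex independently with probability $m^{-1/3}$. The probability that $Z$ contains none of these pairs is at most $\exp(-m^{-2/3}\lfloor(m-k)/2\rfloor)=o(m^{-k})$. By the union bound and Markov's inequality, some $Z$ with $|Z|\le2m^{2/3}$ contains such a pair for every $e$. Let $P$ consist of all $r$-sets meeting $Z$. Then $|P|\le2m^{r-1/3}$.

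Cut $C_e$ between the two vertices of the pair. We get a spanning path in $H+e$ whose ends are orderings of ports. The $r$ edges lost by cutting belong to $H$ and are determined by the ends. They would close any spanning path of $H$ with the same ends into a hamiltonian cycle of $H$. So $H$ has no such path, and we have found a route for $e$. \qed

For the next proof we need the hypergraph removal lemma, due to Gowers \cite{Gow} and to Nagle, R\"odl, Schacht and Skokan \cite{NRS,RSk}; see \cite[Theorem 1.2]{CF} for this form.

\begin{thm}[removal lemma]\label{removal}
For every $r$-graph $F$ and every $\varepsilon>0$ there is $\delta>0$ such that every $r$-graph on $N$ vertices with at most $\delta N^{|V(F)|}$ copies of $F$ can be made $F$-free by deleting at most $\varepsilon N^r$ edges.
\end{thm}

\noindent{\bf Proof of Proposition \ref{closing}.}
Let $(T,P)$, on $[m]$, run through a sequence of templates satisfying \eqref{feas}. An ordered $r$-tuple is \emph{extendable} if it begins a path in $T$ whose last end is an ordering of a port. In particular, all orderings of a port are extendable. A $k$-set is \emph{good} if it has an ordering $v_1,\dots,v_k$ such that both $(v_2,\dots,v_k)$ and $(v_{k-1},\dots,v_1)$ are extendable, and \emph{bad} otherwise. A set with a route is good, so all bad sets belong to $T$. We first add $o(m^r)$ ports so as to make every $k$-set good.

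The \emph{color} of an $r$-set is the set of permutations which turn its increasing ordering into an extendable one. Let $e=\{x_1<\dots<x_k\}$. For $i\in[k]$, call $e$ \emph{$i$-bad} if it would be bad even if all orderings of $e-x_i$ were counted as extendable, the status of all other tuples being unchanged. Let \emph{$0$-bad} mean bad. For $0\le i\le k$, every $i$-bad set is bad, and being $i$-bad depends only on the colors of the sets $e-x_j$, $j\in[k]\setminus\{i\}$.

Fix $i$ and a choice of colors $\gamma_j$, $j\in[k]\setminus\{i\}$, which makes a set $i$-bad. Define a $k$-partite $r$-graph $\Gamma$ whose parts are $k$ copies of $[m]$. For each $j\in[k]\setminus\{i\}$, a sequence $(x_h)_{h\ne j}$, with $x_h$ in the $h$-th part, is an edge of $\Gamma$ if it is strictly increasing and has color $\gamma_j$. Let $F$ be the $r$-graph on $[k]$ with edges $[k]-j$, $j\in[k]\setminus\{i\}$.

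Since $k\ge4$, any two vertices of $F$ lie in a common edge. So a copy of $F$ in $\Gamma$ has one vertex $x_h$ in each part, and $x_1<\dots<x_k$. Its edges must be those omitting the parts $j\in[k]\setminus\{i\}$, and hence $\{x_1,\dots,x_k\}$ is $i$-bad. Thus $\Gamma$ has at most $|T|=o(m^k)$ copies of $F$. By Theorem \ref{removal}, they can all be destroyed by deleting $o(m^r)$ edges. Add the corresponding $r$-subsets of $[m]$ to $P$.

Doing this for each of the boundedly many choices of $i$ and $(\gamma_j)$, always with the original colors, we get $P'\supseteq P$ with $|P'|=o(m^r)$ such that
\begin{equation}\label{hit}
\mbox{if $e$ is $i$-bad, then $e-x_j\in P'$ for some $j\in[k]\setminus\{i\}$.}
\end{equation}
With respect to $P'$, every $k$-set is good. Indeed, good sets remain good. If $e$ was bad, then $e-x_i\in P'$ for some $i\in[k]$ by \eqref{hit}. This makes $e$ good unless it was $i$-bad. In that case \eqref{hit} gives a second port $e-x_j$, and we order $e$ with $x_i$ first and $x_j$ last.

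Now add a set $M$ of $k+1$ new vertices, and define on $[m]\cup M$
\begin{align*}
T^*&=T\cup\{S+y:S\in P',\ y\in M\}\cup\{e:|e|=k,\ |e\cap M|\ge2\},\\
P^*&=P'\cup\{S:|S|=r,\ S\cap M\ne\emptyset\}.
\end{align*}
Then $|T^*|=|T|+o(m^r)$ and $|P^*|=o(m^r)$. Let $e\notin T^*$. If $e\subseteq[m]$, its old route is still a route, since all new edges meet $M$. Otherwise, any ordering of $e$ with a vertex of $M$ in the second place is a route. So $(T^*,P^*)$ is a template.

It remains to check that it is closed. If $e\subseteq[m]$, take the two paths which show that $e$ is good with respect to $P'$, and append the same vertex $y\in M$ to both. If $e$ meets $M$, order it so that $v_2\in M$, pick $y\in M\setminus e$, and take the paths $(v_2,\dots,v_k,y)$ and $(v_{k-1},\dots,v_1,y)$. \qed

\noindent{\bf Proof of Proposition \ref{hundred}.}
Following the recursion in \cite{Pik}, we select a family of $r$-sets by looking at their initial segments, in such a way that every $k$-set contains two of them. We then cover the selected sets by few edges.

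\medskip\noindent\emph{Selection.}
Set $s_0=k-1$, $b_i=\lceil s_{i-1}/2\rceil$ and $s_i=\lfloor s_{i-1}/2\rfloor$, and let $h$ be the first index with $b_h\le5$. For $1\le i\le h$ we have $s_{i-1}\ge3$ and $s_{i-1}+1\ge k/2^{i-1}$. Hence $b_i\ge2$, $s_i\ge1$, and
\begin{equation}\label{bs}
b_is_i\ge\frac{s_{i-1}^2-1}4\ge\frac{(s_{i-1}+1)^2}8\ge\frac{k^2}{8\cdot4^{i-1}}.
\end{equation}
List the elements of a subset of $[m]$ in increasing order. The first two are its \emph{anchors}, the next $b_1$ form its first \emph{block}, the next $b_2$ form its second block, and so on. A $k$-set has $s_i-1$ elements after its $i$-th block.

Put $p_i=5/b_i$ for $i<h$, and $p_h=1\le5/b_h$. For $i\le h$, let $R_i$ contain each $(b_i-1)$-subset of $[m]$ with probability $p_i$, all choices being independent. An $i$-th block is \emph{rich} if it contains at least two members of $R_i$. An $h$-th block is always rich. For $i<h$, a given $i$-th block fails to be rich with probability
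$$(6-p_i)(1-p_i)^{b_i-1}\le6\exp\left(-(5-p_i)(1+p_i/2)\right)\le6\exp(-5)<\frac1{20},$$
where we used $\ln(1-p)\le-p-p^2/2$.

An $r$-set is \emph{$i$-selected} if none of its first $i-1$ blocks is rich and its next $b_i-1$ elements form a member of $R_i$. These elements, together with all earlier ones, form its \emph{head}, and the remaining $s_i-1$ elements form its \emph{tail}. The number $n_i$ of $i$-selected sets has expectation at most $20^{1-i}(5/b_i)\binom mr$. By \eqref{bs}, we can fix $R_1,\dots,R_h$ so that
\begin{equation}\label{cost}
\sum_{i=1}^h\frac{2n_i}{s_i}\le\frac{80}{k^2}\sum_{i\ge1}5^{1-i}\binom mr=\frac{100}{k^2}\binom mr.
\end{equation}

\noindent\emph{Edges and ports.}
For each $i\le h$ and each head $A$ of an $i$-selected set with $y:=\max A\le m-2$, put into $T$ all sets
$$A\cup Z,\quad\mbox{where}\quad Z\subseteq\{y+1,\dots,m\},\quad|Z|=s_i,\quad\sum_{z\in Z}z\equiv0\mbox{ or }1\pmod{m-y}.$$
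Deleting an element of $Z$ from such an edge gives an $i$-selected set, and each $i$-selected set arises in this way at most twice. So $|T|\le\sum_i2n_i/s_i$, which is bounded in \eqref{cost}.

If $S$ is $i$-selected and the maximum $y$ of its head is at most $m-2$, then exactly two numbers $z\in\{y+1,\dots,m\}$, when added to the sum of the tail, give $0$ or $1$ modulo $m-y$. Call them the \emph{completions} of $S$. We say that $S$ is \emph{regular} (for this $i$) if $y\le m-2$ and neither completion lies in the tail. Then $S+z\in T$ for both completions $z$.

Let $P$ consist of all sets which, for some $i$, are $i$-selected but not regular, and of all sets obtained from an edge of $T$ by deleting one anchor. A port of the former sort either contains $m-1$ or $m$, or has an element for which the other $r-1$ elements leave at most four choices, given $i$. In a port of the latter sort, the other elements leave at most two choices for the largest one, given $i$; here we use that $y$ is not an anchor. Hence $|P|=O(m^{r-1})$.

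\medskip\noindent\emph{Routes.}
Let $e\notin T$ have anchors $x,x'$, and let its first rich block be the $i$-th one. This block has two elements $u\ne u'$ such that $e-u$ and $e-u'$ are $i$-selected. Order $e$ as $(u,x,\dots,x',u')$.

If $e-u$ is not regular, it is a port. Otherwise, append a completion $z$ of $e-u$ on the right. We have $z\ne u$, because $e\notin T$, so $z\notin e$. The last $r$ vertices now form the port $(e-u+z)-x$. Proceed in the same way with $e-u'$ on the left, choosing, if both sets are regular, a completion different from $z$.

We have obtained a path in $T+e$ which uses $e$ and whose ends are orderings of ports. It has at most $k+2\le2r$ vertices, so it is the only path with this vertex set and these ends. Therefore it is a route for $e$, and $(T,P)$ is a template. Letting $m\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Beh} N. C. Behague, Hypergraph saturation irregularities, arXiv:1803.05799.

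\bibitem{CE} L. Clark and R. Entringer, Smallest maximally nonhamiltonian graphs, \emph{Period. Math. Hungar.} 14 (1983), 57--68.

\bibitem{CF} D. Conlon and J. Fox, Graph removal lemmas, arXiv:1211.3487.

\bibitem{DZ} A. Dudek and A. \.Zak, On hamiltonian chain saturated uniform hypergraphs, \emph{Discrete Math. Theor. Comput. Sci.} 14(1) (2012), 21--28.

\bibitem{Gow} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007), 897--946.

\bibitem{Kat} G. Y. Katona, Hamiltonian chains in hypergraphs, a survey, in: \emph{Graphs, Combinatorics, Algorithms and its Applications}, Narosa, 2004.

\bibitem{KK} G. Y. Katona and H. A. Kierstead, Hamiltonian chains in hypergraphs, \emph{J. Graph Theory} 30 (1999), 205--212.

\bibitem{LRSY} A. Lenz, C. Rashtchian, P. H. Siegel and E. Yaakobi, Covering codes using insertions or deletions, \emph{IEEE Trans. Inform. Theory} 67 (2021), 3376--3388.

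\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, The counting lemma for regular $k$-uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006), 113--179.

\bibitem{Pik} O. Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, arXiv:2406.07443.

\bibitem{RS} I. S. Reed and G. Solomon, Polynomial codes over certain finite fields, \emph{J. Soc. Indust. Appl. Math.} 8 (1960), 300--304.

\bibitem{RSk} V. R\"odl and J. Skokan, Applications of the regularity lemma for uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006), 180--194.

\bibitem{RZ} A. Ruci\'nski and A. \.Zak, Hamilton saturated hypergraphs of essentially minimum size, \emph{Electron. J. Combin.} 20(2) (2013), P25.

\bibitem{RZ3} A. Ruci\'nski and A. \.Zak, On the minimum size of Hamilton saturated hypergraphs, \emph{Electron. J. Combin.} 27(4) (2020), P4.36.

\bibitem{RZ4} A. Ruci\'nski and A. \.Zak, Constructing sparsest $\ell$-hamiltonian saturated $k$-uniform hypergraphs for a wide range of $\ell$, arXiv:2111.05020.

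\bibitem{RZ5} A. Ruci\'nski and A. \.Zak, Major progress on hamiltonian saturation in hypergraphs, arXiv:2611.31599.

\bibitem{ST} A. Shapira and M. Tyomkyn, Weakly saturated hypergraphs and a conjecture of Tuza, arXiv:2111.02373.

\bibitem{Sid} A. Sidorenko, On the asymptotic of lottery numbers, arXiv:2311.07406.

\bibitem{Zak} A. \.Zak, Growth order for the size of smallest hamiltonian chain saturated uniform hypergraphs, \emph{European J. Combin.} 34 (2013), 724--735.

\end{thebibliography}

\end{document}
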